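\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\emph{\underline{#1}}}

\begin{document}

\title[Low and high harmonic actions for Klein--Gordon equations]{Harmonic actions of discretized nonlinear Klein--Gordon equations: conservation of the low modes, instability of the high ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Splitting methods, Birkhoff normal form, low regularity, resonances}
\subjclass[2020]{65P10, 37K55, 35B34}

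\begin{abstract}
Abou Khalil and Bernier proved that mollified impulse methods for the nonlinear Klein--Gordon equation on the circle almost preserve the low harmonic actions for times $\varepsilon^{-r}$, for data of size $\varepsilon$ in the energy space and a CFL number below $2\pi/(r+2)$. We allow any bounded CFL number, for all time steps away from an explicit closed countable set. For defocusing powers we also go below the energy space. We then show that the high actions are not preserved. For the quintic equation, every mass and every Sobolev space at or above the energy level, we construct arbitrarily small solutions concentrated on one high mode, and this mode is emptied in polynomial time. Hence the regularity needed to preserve all the actions grows at least linearly with $r$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
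This paper deals with small real solutions of
\begin{equation}\label{KG}\tag{KG}
\partial_t^2q-\partial_x^2q+\rho q+g(q)=0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $\rho>0$ is the \emph{mass} and $g$ is smooth with $g(0)=g'(0)=0$. Let $p=\partial_tq$, let $\Lambda$ be the Fourier multiplier with symbol $\omega_k=\sqrt{k^2+\rho}$, and set $u=\Lambda^{1/2}q+i\Lambda^{-1/2}p$. The linear equation conserves the \emph{harmonic actions}
\[
J_k=\omega_k|q_k|^2+\omega_k^{-1}|p_k|^2=\tfrac12(|u_k|^2+|u_{-k}|^2).
\]
The norm defined by $\|u\|_{H^s}^2=\sum_k\jb k^{2s}J_k$, with $\jb k=\sqrt{1+k^2}$, is equivalent to that of $(q,p)$ in $H^{s+1/2}\times H^{s-1/2}$. The energy space corresponds to $s=1/2$.

For smooth solutions, the long time behavior of the actions was described by Bambusi \cite{Bam03}, Bambusi--Gr\'ebert \cite{BG06} and Cohen--Hairer--Lubich \cite{CHLa}. Given $r\geq1$, for almost every $\rho$, for $s\geq s_0(r)$ and for $\varepsilon=\|u(0)\|_{H^s}$ small,
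\begin{equation}\label{high}
t\leq\varepsilon^{-r}\implies\sum_k\jb k^{2s+1}|J_k(t)-J_k(0)|\lesssim\varepsilon^3.
\end{equation}
Full discretizations are treated in \cite{CHLb}. In all these proofs $s_0(r)\to\infty$ with $r$, whereas simulations show well preserved actions for rough data. This has led to the expectation that $s_0$ should not depend on $r$; see the introductions of \cite{BG22,AB}.

In that direction, Bernier and Gr\'ebert \cite{BG22} controlled the \emph{low} actions in the energy space. Abou Khalil and Bernier \cite{AB} extended this to the mollified impulse methods with time step $h$ and $K$ grid points. They obtained
\begin{equation}\label{low}
nh\leq\varepsilon^{-r}\implies\forall k,\quad|J_k(u^n)-J_k(u^0)|\leq C\jb k^{\beta_r}\varepsilon^3
\end{equation}
for $\varepsilon=\|u^0\|_{H^{1/2}}$ small, under the CFL condition
\begin{equation}\label{oldCFL}
(r+2)\,h\,\omega_{K/2}\leq2\pi-\delta.
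\end{equation}
Three questions remain. Must the CFL number $h\omega_{K/2}$ tend to $0$ as $r$ grows? Is finite energy needed? Above all, are the high actions preserved? The last two are raised in \cite{AB} on the basis of numerical experiments.

\subsection{Discretization}
We use the scheme of \cite{GSS,CHLb,AB}. A function on the grid $\T_K=\frac{2\pi}K(\Z/K\Z)$ is identified with its Fourier coefficients, indexed by $\mathcal N_K=[-K/2,K/2)\cap\Z$. Let $G(y)=\int_0^yg$ and let $\phi$ be a smooth bounded real function with $\phi(0)=1$. Set
\[
T(u)=\frac12\sum_{k\in\mathcal N_K}\omega_k|u_k|^2,\qquad
V(u)=\frac1K\sum_{x\in\T_K}G\big(\phi(h\Lambda)\Lambda^{-1/2}\Re u(x)\big).
\]
We write $\Phi_P^t$ for the flow of $i\partial_tu=\nabla P(u)$, the gradient being taken for the scalar product $(u,v)=\Re\sum_ku_k\overline{v_k}$. The mollified impulse method is
\begin{equation}\label{fd}\tag{KG$_{\rm fd}$}
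u^{n+1}=\Phi_V^{h/2}\circ\Phi_T^h\circ\Phi_V^{h/2}(u^n).
\end{equation}

\subsection{Main results}
Given an integer $D$ and $\mathcal C>0$, let $\mathcal E_{D,\mathcal C}$ be the set of $\vartheta\in\R$ such that
\[
n\vartheta\in\Z\pm\omega_{k_1}\pm\dots\pm\omega_{k_d}
\]
for some integers $1\leq n\leq D\mathcal C/2\pi$, $0\leq d\leq D$ and $k_1,\dots,k_d$. This set is $1$-periodic and countable. It is also closed, because $\omega_k-|k|\to0$ makes $\{0\}\cup\{\pm\omega_k\bmod1\}$ compact. We replace \eqref{oldCFL} by
\begin{equation}\label{CFL}
h\,\omega_{K/2}\leq\mathcal C\qquad\text{and}\qquad\operatorname{dist}(2\pi/h,\mathcal E_{D,\mathcal C})\geq\delta .
\end{equation}

\begin{theorem}\label{thm1}
For every integer $r\geq1$ there is $\beta_r$ such that, for almost every $\rho>0$ and all $\mathcal C,\delta>0$, there are $\varepsilon_0,C>0$ with the following property. If $(h,K)$ satisfies \eqref{CFL} with $D=r+2$, then \eqref{low} holds for every solution of \eqref{fd} with $\varepsilon:=\|u^0\|_{H^{1/2}}\leq\varepsilon_0$.
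\end{theorem}

\begin{theorem}\label{thm2}
Let $g(y)=\lambda y^{m-1}$ with $\lambda>0$ and $m\geq4$ even. Then Theorem \ref{thm1} holds with $D=m(r+3)/2$, with $\beta_r$ depending also on $m$, and with
\[
\varepsilon:=\|u^0\|_{H^{-1/m}}\sim\|q^0\|_{H^{1/2-1/m}}+\|p^0\|_{H^{-1/2-1/m}}.
\]
\end{theorem}

The statement one would like to have next is the preservation of all the actions, in the norm of the data, at a regularity independent of $r$. It is false.

\begin{theorem}\label{thm3}
There is an absolute constant $C_0$ with the following property. Let $\rho>0$, $g(y)=\lambda y^5$ with $\lambda\neq0$, $s\geq1/2$ and $\theta\in(0,1)$. There are a smooth global solution of \eqref{KG} with $0<\varepsilon:=\|u(0)\|_{H^s}\leq\theta$, an integer $N\geq1$ and a time $0<t_*\leq\varepsilon^{-C_0s}$ such that
\[
\jb N^{2s}\big(J_N(0)+J_{-N}(0)\big)\geq(1-\theta)\varepsilon^2\qquad\text{and}\qquad J_N(t_*)\leq\theta J_N(0).
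\]
The same holds for \eqref{fd}, with the truncated initial datum and at the step $n=\lfloor t_*/h\rfloor$, for all sufficiently small $h$ and $1/K$.
\end{theorem}

\head{Comments about the time step.} If $D\mathcal C<2\pi$, then $\mathcal E_{D,\mathcal C}$ is empty and we recover the regime \eqref{oldCFL}. In general, the second condition in \eqref{CFL} concerns only the fractional part of $2\pi/h$, and it excludes a set whose measure tends to $0$ with $\delta$. In particular, let $\vartheta\in(0,1)$ lie outside the rational span of $1,\omega_0,\omega_1,\dots$. Then the steps $h=2\pi/(l+\vartheta)$, $l\in\mathbb N$, satisfy it for \emph{every} $r$ and \emph{every} $\mathcal C$, with $\delta$ independent of $l$. The relaxation of \eqref{oldCFL} discussed in \cite{AB}, following \cite{Gau}, essentially bounds $K$ by a small negative power of $\varepsilon$. Here there is no relation between $K$ and $\varepsilon$.

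\head{Comments about the regularity.} In Theorem \ref{thm2} the energy of the data may be arbitrarily large. For the cubic equation, smallness in $H^{1/4}\times H^{-3/4}$ suffices. A result below the energy space is known for the quintic Schr\"odinger equation with a random convolution potential \cite{BGR}. The sign of $\lambda$ is essential in our proof, so the focusing nonlinearity $-y^5$ simulated in \cite{AB} is not covered by Theorem \ref{thm2}. It is covered by Theorems \ref{thm1} and \ref{thm3}.

\head{Comments about the high actions.} By Theorem \ref{thm3}, as soon as $r\geq C_0s$, even the bound $\sum_k\jb k^{2s}|J_k(t)-J_k(0)|=o(\varepsilon^2)$ fails, and it fails for every mass. Hence any threshold for \eqref{high} satisfies $s_0(r)\geq r/C_0$ for $r\geq C_0$. The examples need a finely tuned amplitude and very long times, so they do not conflict with the simulations.

Exchanges of actions are known for completely resonant equations \cite{GT}. They have recently been obtained for a Schr\"odinger equation with a specially constructed Fourier multiplier \cite{TL}, and norm amplification has been obtained for specially constructed nonlocal equations \cite{YL}. In Theorem \ref{thm3} the equation is local and has no adjusted parameter. The resonance is produced by the solution itself.

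\subsection{Discussions about the proofs}
For Theorems \ref{thm1} and \ref{thm2}, we normalize the numerical map directly, as in \cite{FGP}, instead of first interpolating it by a Hamiltonian flow as in \cite{FG,AB}. This gives polynomial almost invariants (Section \ref{sec:nf}). The cohomological equation is solved by time averages, so the construction works in norms of $L^m$ type. The small divisors are controlled by the estimate of \cite{BG22}. Below the energy space, we subtract from the modified energy that of the massless wave equation, whose flow is periodic (compare \cite{BN}). What is left behaves like $\|q\|_{L^2}^2+\|q\|_{L^m}^m$ and gives the a priori bound (Section \ref{sec:dyn}).

The solutions of Theorem \ref{thm3} have three parts (Section \ref{sec:high}).
\begin{itemize}
\item A spatially constant oscillation shifts the mass seen by the other modes. Using amplitudes as parameters is familiar from KAM theory \cite{KP}, where it serves to avoid resonances. We use it to create one.
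\item Three much smaller waves, with wave numbers $M$, $2M$ and $LM$, where $L$ is a prime, produce in $g'(q)$ a component which travels exactly at speed one.
\item A wave of very high frequency $N$ stays in phase with this component. Its phase becomes modulated, and its $N$-th Fourier coefficient follows a Bessel function down to zero.
\end{itemize}
The high wave keeps an almost constant modulus, so it hardly acts back on the other three. To exploit this we use a simple form of the T\"oplitz--Lipschitz property of \cite{EK}.

\section{Hamiltonian formalism}\label{sec:form}

In Sections \ref{sec:form}--\ref{sec:dyn} we assume \eqref{CFL}, so that $h\leq\mathcal C/\sqrt\rho$. Implicit constants may depend on $D,\rho,g,\phi,\mathcal C,\delta$, but not on $h$, $K$, $k$ or $\gamma$.

\subsection{Polynomials and admissible norms}
We set $\ad_PF=\{P,F\}=(\nabla F,-i\nabla P)$, which is the derivative of $F$ along the flow of $P$. Polynomials are real valued. They are combinations of monomials $u_j^\sigma=u_{j_1}^{\sigma_1}\cdots u_{j_d}^{\sigma_d}$ in the \emph{letters} $u_k^1=u_k$ and $u_k^{-1}=\overline{u_k}$. The \emph{divisor} of such a monomial is $\Omega=\sum_i\sigma_i\omega_{j_i}$. The operator $U_tF=F\circ\Phi_T^t$ multiplies the monomial by $e^{-it\Omega}$. A polynomial is \emph{$\gamma$-resonant} if all its monomials satisfy $|\Omega|<\gamma$.

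Let $P=P_3+\dots+P_D$ be the Taylor polynomial of $V$. Since $V$ and $P$ depend only on $\Re u$, we have $\Phi_V^t=\mathrm{Id}-it\nabla V$ and $\Phi_P^t=\mathrm{Id}-it\nabla P$.

Given a norm $\|\cdot\|_X$ on $\mathbb C^{\mathcal N_K}$ and a homogeneous polynomial $F$, set
\[
|F|_X=\sup_{\|u\|_X\leq1}|F(u)|,\qquad\|F\|_X=|F|_X+\sup_{\|u\|_X\leq1}\|\nabla F(u)\|_X .
\]
For a general polynomial we sum over the homogeneous parts. The vector field of a bracket is a commutator. So, by polarization, for polynomials of bounded degree,
\begin{equation}\label{brack}
|\{Q,F\}|_X\lesssim\|Q\|_X|F|_X,\qquad\|\{Q,F\}\|_X\lesssim\|Q\|_X\|F\|_X .
\end{equation}

\begin{definition}
The norm $\|\cdot\|_X$ is \emph{admissible} if $\|\Phi_T^tu\|_X\lesssim\jb t\|u\|_X$, if $\|P\|_X\lesssim1$, and if $\|\nabla(V-P)(u)\|_X\lesssim\|u\|_X^D$ on bounded sets.
\end{definition}

For an admissible norm, $\|U_tF\|_X\lesssim\jb t^D\|F\|_X$ when $F$ has degree at most $D$.

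The $H^{1/2}$ norm is admissible. Indeed, $\Phi_T^t$ is an isometry, and with $\tilde q=\phi(h\Lambda)\Lambda^{-1/2}\Re u$ we have
\[
\nabla V(u)=\phi(h\Lambda)\Lambda^{-1/2}g(\tilde q),\qquad\|\tilde q\|_{L^\infty}\lesssim\|u\|_{H^{1/2}},\qquad\|\Lambda^{-1/2}y\|_{H^{1/2}}\lesssim\max_{\T_K}|y|.
\]

For Theorem \ref{thm2} we associate with $u$ the trigonometric polynomial $f(x)=\sum_{k\in\mathcal N_K}\omega_k^{-1/2}\phi(h\omega_k)u_ke^{ikx}$ on $\T$, and we set
\begin{equation}\label{Xm}
\|u\|_X=\|u\|_{H^{-1/2}}+\|f\|_{L^m(\T)},\qquad\mathcal M(u)=\|u\|_{H^{-1/2}}^2+\|u\|_X^m .
\end{equation}
The Sobolev embedding gives $\|u\|_X\lesssim\|u\|_{H^{-1/m}}$. We shall use two classical facts \cite{Zyg}. The first is M. Riesz's theorem: the projections $f\mapsto f_\pm$ on positive and negative frequencies are bounded on $L^m$. The second is Marcinkiewicz's sampling inequality $\frac1K\sum_{\T_K}|f|^l\lesssim\|f\|_{L^l}^l$ for $1\leq l<\infty$.

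\begin{lemma}\label{lem:Xm}
For $g$ as in Theorem \ref{thm2}, the norm \eqref{Xm} is admissible, and $|(\nabla V(u))_k|\lesssim\jb k^{-1/2}\mathcal M(u)$.
\end{lemma}

\begin{proof}
We have $|e^{-it\omega_k}-e^{-it|k|}|\lesssim|t|/\jb k$. Hence the function $f^t$ associated with $\Phi_T^tu$ satisfies, uniformly in $x$,
\begin{equation}\label{dAl}
f^t(x)=f_+(x-t)+f_-(x+t)+O(\jb t\|f\|_{L^2}).
\end{equation}
This bounds $\Phi_T^t$. Next, $V=P$, $|V(u)|\lesssim\|f\|_{L^m}^m$, and
\[
|(\nabla V(u))_k|\lesssim\jb k^{-1/2}\frac1K\sum_{\T_K}|f|^{m-1}.
\]
The last average is $O(\|u\|_X^{m-1})$. It is also $O(\mathcal M(u))$, because $|f|^{m-1}\leq|f|^2+|f|^m$. Finally, a sequence bounded by $\jb k^{-1/2}$ has bounded $X$ norm, by the Hausdorff--Young inequality.
\end{proof}

\subsection{Non-resonance conditions}

\begin{lemma}\label{lem:step}
There is $\gamma_0\in(0,1]$, independent of $h$ and $K$, such that $|\Omega-2\pi n/h|\geq\gamma_0$ for all $n\in\Z\setminus\{0\}$ and all monomials of degree at most $D$.
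\end{lemma}

\begin{proof}
If $|n|\leq D\mathcal C/2\pi$, then $\Omega/n\in\mathcal E_{D,\mathcal C}$, so the difference is at least $\delta$. Otherwise we use $|\Omega|\leq D\mathcal C/h$, which bounds the difference below by $(2\pi|n|-D\mathcal C)/h\gtrsim1$.
\end{proof}

\begin{proposition}[{\cite[Lemma 2.5]{BG22}, as stated in \cite[Section 4.2]{AB}}]\label{prop:BG}
There is an increasing sequence $(\alpha_d)$ such that, for almost every $\rho>0$ and every $\ell\in(\Z\setminus\{0\})^d$, there is $c_{\ell,\rho}>0$ with
\[
|\ell_1\omega_{j_1}+\dots+\ell_d\omega_{j_d}|>c_{\ell,\rho}\jb{j_1}^{-\alpha_d}\qquad\text{for all integers }0\leq j_1<\dots<j_d .
\]
\end{proposition}

Until the end of Section \ref{sec:dyn}, $\rho$ is such a mass. Set $T_0(u)=\frac12\sum_k|k||u_k|^2$.

\begin{lemma}\label{lem:comm}
There are constants $c,\gamma_1\in(0,\gamma_0]$ such that, in degree at most $D$, every $c\jb k^{-\alpha_D}$-resonant polynomial commutes with $J_k$, and every $\gamma_1$-resonant polynomial commutes with $T_0$.
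\end{lemma}

\begin{proof}
Group the letters of a monomial according to $|j_i|$. If $|\Omega|<c\jb k^{-\alpha_D}$ with $c$ small, Proposition \ref{prop:BG} shows that $\sum_{|j_i|=l}\sigma_i=0$ for every $l\leq|k|$. This gives the first claim. For the second, fix $k$ such that $D(\omega_k-|k|)<1/2$ and take $\gamma_1=\min(1/2,c\jb k^{-\alpha_D})$. The integer $\sum_i\sigma_i|j_i|$ then differs from $\Omega$ by less than $1/2$, so it vanishes.
\end{proof}

\section{Normal form of the numerical flow}\label{sec:nf}

In this section $\|\cdot\|_X$ is admissible and $0<\gamma\leq\gamma_0$. Fix a positive Schwartz function $\zeta$ of integral one such that $\widehat\zeta(\xi)=\int\zeta(t)e^{-it\xi}dt$ is supported in $(-1,1)$. Set $\zeta_\gamma(t)=\gamma\zeta(\gamma t)$.

\subsection{The cohomological equation}

\begin{lemma}\label{lem:coho}
Let $R$ be homogeneous of degree at most $D$. Then $Z=\int\zeta_\gamma(t)U_tR\,dt$ is $\gamma$-resonant. Moreover, there are real numbers $c_n$ with $\sum_n|c_n|\jb{nh}^D\lesssim\gamma^{-D-1}$ such that $\chi=\sum_nc_nU_{nh}R$ solves
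\begin{equation}\label{coho}
\frac{U_{-h}\chi-\chi}h+\frac1h\int_0^hU_{-t}Z\,dt=R .
\end{equation}
In particular, $\|Z\|_X+\|\chi\|_X\lesssim\gamma^{-D-1}\|R\|_X$.
\end{lemma}

\begin{proof}
To get $Z$, each monomial of $R$ is multiplied by $\widehat\zeta(\Omega/\gamma)$, whence the first claim. The second term of \eqref{coho} equals $\int b(t)U_tR\,dt$ with $b(t)=\frac1h\int_t^{t+h}\zeta_\gamma$, and $\widehat b$ is supported in $(-\gamma,\gamma)$. Set $b_n=hb(nh)$, so that $b_n>0$ and $\sum b_n=1$. By Poisson summation and Lemma \ref{lem:step},
\[
\sum_nb_ne^{-inh\Omega}=\sum_n\widehat b(\Omega+2\pi n/h)=\widehat b(\Omega).
\]
So \eqref{coho} reads $(U_{-h}-1)\chi=h\sum_nb_n(1-U_{nh})R$. Now $1-U_{nh}=(U_{-h}-1)S_n$, where $S_n=\sum_{0<l\leq n}U_{lh}$ for $n\geq0$ and $S_n=-\sum_{n<l\leq0}U_{lh}$ for $n<0$. We take $\chi=h\sum_nb_nS_nR$, and we note that $\sum_nb_n\jb{nh}^{D+1}\lesssim\gamma^{-D-1}$.
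\end{proof}

\subsection{Almost invariants}
Below, $C_D$ denotes exponents depending only on $D$.

\begin{proposition}\label{prop:inv}
There are polynomials $\chi=\sum_{d=3}^D\chi_d$ and $Z=\sum_{d=3}^DZ_d$, with $Z$ $\gamma$-resonant and $\|\chi\|_X+\|Z\|_X\lesssim\gamma^{-C_D}$, having the following property. Let $E$ be a polynomial with terms of degrees $2$ to $D$ such that $\{T+Z,E\}=0$. Let $F$ be the truncation of $e^{\ad_\chi}E$ at degree $D$. Then $|F|_X\lesssim\gamma^{-C_D}|E|_X$ and, for $\|u\|_X\leq1$,
\begin{equation}\label{drift}
|F(\Phi_V^h\circ\Phi_T^h(u))-F(u)|\lesssim h\gamma^{-C_D}|E|_X\|u\|_X^{D+1}.
\end{equation}
If $V$ is homogeneous of degree $m\leq D$, only the degrees $m,2m-2,3m-4,\dots$ occur in $\chi$ and $Z$, and $(Z_m,\chi_m)$ is given by Lemma \ref{lem:coho} with $R=V$.
\end{proposition}

\begin{proof}
We compute modulo terms of degree larger than $D$. The polynomials without terms of degree less than $3$ then form a nilpotent Lie algebra, which acts on those without terms of degree less than $2$. We look for $\chi$ and $Z$ such that
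\begin{equation}\label{conj}
U_h\,e^{h\,\ad_P}e^{\ad_\chi}=e^{\ad_\chi}e^{h\,\ad_{T+Z}}.
\end{equation}
The operator $\mathcal G(t)=U_{-t}e^{t\,\ad_{T+Z}}$ solves $\mathcal G'=\ad_{U_{-t}Z}\,\mathcal G$. By the Magnus formula \cite[Section IV.7]{HLW}, $\mathcal G(h)=e^{h\,\ad_Y}$. Here $hY$ equals $\int_0^hU_{-t}Z\,dt$ plus finitely many iterated integrals over $[0,h]$ of brackets of the polynomials $U_{-t}Z$. So \eqref{conj} is equivalent to
\[
e^{h\,\ad_P}e^{\ad_\chi}=e^{\ad_{U_{-h}\chi}}e^{h\,\ad_Y}.
\]
Expand both sides by the Baker--Campbell--Hausdorff formula, which is a finite sum here. Every bracket on the left contains $hP$ and every bracket on the right contains $hY$, so we may divide by $h$. In degree $d$ we obtain \eqref{coho} for $(Z_d,\chi_d)$, with $R$ equal to $P_d$ plus brackets of terms of lower degree, with bounded coefficients. Lemma \ref{lem:coho} and \eqref{brack} give $\chi$, $Z$ and all the bounds by induction. The last assertion of the proposition follows from the same induction.

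Apply \eqref{conj} to $E$. It shows that the polynomial
\[
F\circ\Phi_P^h\circ\Phi_T^h-F=U_h(F\circ\Phi_P^h-F)+(U_hF-F)
\]
has no term of degree at most $D$. It is therefore the part of degree larger than $D$ of $U_h(F\circ\Phi_P^h-F)$. Since $\Phi_P^h=\mathrm{Id}-ih\nabla P$, we have $|F\circ\Phi_P^h-F|_X\lesssim h|F|_X$. This proves \eqref{drift} with $P$ in place of $V$. The identity $\Phi_V^h-\Phi_P^h=-ih\nabla(V-P)$ and admissibility give \eqref{drift}.
\end{proof}

\section{Dynamical consequences}\label{sec:dyn}

We prove Theorems \ref{thm1} and \ref{thm2} together. For the first we take $X=H^{1/2}$ and $\mathcal M(u)=\|u\|_X^2$. For the second we use \eqref{Xm}. In both cases, by the choice of $D$,
\begin{equation}\label{small}
\mathcal M(u)\lesssim\varepsilon^2\implies\|u\|_X^{D+1}\lesssim\varepsilon^{r+3}.
\end{equation}
The sequence $v^n=\Phi_V^{h/2}(u^n)$ satisfies $v^{n+1}=\Phi_V^h\circ\Phi_T^h(v^n)$ and $\mathcal M(v^0)\lesssim\varepsilon^2$.

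\subsection{The a priori bound}

\begin{lemma}\label{lem:coer}
There is a polynomial $F$ satisfying \eqref{drift} with right hand side $h\|u\|_X^{D+1}$ and such that $F(u)\sim\mathcal M(u)$ when $\|u\|_X$ is small.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:inv} with $\gamma=\gamma_1$. For Theorem \ref{thm1}, take $E=T+Z$. Then $F=T+O(\|u\|_X^3)$, which suffices.

For Theorem \ref{thm2}, take $E=\widetilde T+Z$ with $\widetilde T=T-T_0$. It commutes with $T+Z$ by Lemma \ref{lem:comm}. Since $\omega_k-|k|\sim\jb k^{-1}$, we have $\widetilde T(u)\sim\|u\|_{H^{-1/2}}^2$. Hence $|E|_X\lesssim1$ and
\[
F=\widetilde T+Z_m+\{\chi_m,\widetilde T\}+O(\|u\|_X^{m+1}),\qquad|\{\chi_m,\widetilde T\}|\lesssim\|u\|_{H^{-1/2}}\|u\|_X^{m-1}.
\]
As $2m-2>m$ and $0\leq Z_m\lesssim\|u\|_X^m$, it remains to prove that
\begin{equation}\label{coer}
\|f\|_{L^m}\lesssim Z_m(u)^{1/m}+\|f\|_{L^2}.
\end{equation}
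Since $\lambda>0$ and $\zeta>0$, we have $Z_m\gtrsim\int_0^{2\pi}U_tV\,dt$. By \eqref{dAl}, the right hand side of \eqref{coer} thus controls
\[
S=\Big(\frac1K\sum_{x\in\T_K}\int_\T|\Re f_+(x-t)+\Re f_-(x+t)|^m\frac{dt}{2\pi}\Big)^{1/m}.
\]
Substitute $y=x-t$ and apply Jensen's inequality to the average in $x$. In the average of $f_-(2x-y)$ over $\T_K$, only the mode $-K/2$ can survive. Therefore $\|\Re f_+\|_{L^m}\lesssim S+\|f\|_{L^2}$. The same argument applies to $\Re f_-$. Riesz's theorem gives $\|f_\pm\|_{L^m}\lesssim\|\Re f_\pm\|_{L^m}$, and \eqref{coer} follows.
\end{proof}

We deduce that
\begin{equation}\label{apriori}
nh\leq\varepsilon^{-r}\implies\mathcal M(v^n)\leq C_1\varepsilon^2 .
\end{equation}
Indeed, assume this up to the step $n-1$. Then $\|v^n\|_X\lesssim\|v^{n-1}\|_X$ is small. By \eqref{drift} and \eqref{small}, $F(v^n)\leq F(v^0)+C(C_1)\varepsilon^3$. Lemma \ref{lem:coer} closes the induction if $C_1$ is large and then $\varepsilon_0$ is small.

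\subsection{Almost preservation of the low actions}
Fix $k$ and apply Proposition \ref{prop:inv} with $\gamma=c\jb k^{-\alpha_D}$ and $E=J_k$. This is allowed by Lemma \ref{lem:comm}, and $|J_k|_X\lesssim\jb k$. Write $\beta$ for exponents depending only on $D$. By \eqref{drift}, \eqref{small} and \eqref{apriori},
\[
nh\leq\varepsilon^{-r}\implies|F(v^n)-F(v^0)|\lesssim\jb k^\beta\varepsilon^3 .
\]
It remains to compare $F(v^n)$ with $J_k(u^n)$, where $u^n=v^n+\frac{ih}2\nabla V(v^n)$. In both cases $|v^n_{\pm k}|\lesssim\jb k^{1/2}\varepsilon$ and $|(\nabla V(v^n))_{\pm k}|\lesssim\jb k^{-1/2}\varepsilon^2$. Hence $J_k(u^n)-J_k(v^n)=O(\varepsilon^3)$.

For Theorem \ref{thm1}, we directly have $|F-J_k|(v^n)\lesssim\jb k^\beta\varepsilon^3$. For Theorem \ref{thm2}, $F-J_k$ is the sum of $\{\chi_m,J_k\}$ and of terms of degree at least $2m-2$. At $v^n$ the latter are $O(\jb k^\beta\varepsilon^{4-4/m})$, and $4-4/m\geq3$. Finally $\chi_m=\sum_lc_lU_{lh}V$, so Lemma \ref{lem:Xm} gives
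\[
|\{\chi_m,J_k\}(v^n)|\lesssim\jb k^{1/2}\varepsilon\cdot\jb k^{-1/2}\sum_l|c_l|\jb{lh}^m\mathcal M(v^n)\lesssim\jb k^\beta\varepsilon^3 .
\]
This proves both theorems.\qed

\section{Instability of the high actions}\label{sec:high}

We now prove Theorem \ref{thm3}. The mass is arbitrary, and $T+V$ now denotes the Hamiltonian of the continuous equation, with $V(u)=\frac\lambda6\int_\T(\Lambda^{-1/2}\Re u)^6\frac{dx}{2\pi}$. Let $L$ be a large prime number and set
\begin{gather*}
\varepsilon=L^{-1/32},\qquad M=\Big\lfloor\tfrac14\sqrt{3L(\rho+\lambda\varepsilon^8)}\Big\rfloor,\qquad j_*=(L-3)M,\\
A=\lceil3s\rceil+30,\qquad b=M^{-A},\qquad N=M^{50A},\qquad a=\varepsilon N^{-s},\qquad\eta=aN^{-1/2}.
\end{gather*}
Thus $L\sim M^2$, $\varepsilon\sim M^{-1/16}$ and $\eta\leq1/N$. Fix an even integer $D$, depending only on $s$, such that $N^2\varepsilon^{D-1}\leq\eta^3$ for $L$ large. Implicit constants may depend on $s,\rho,\lambda$ but not on $L$, and $o(1)$ refers to $L\to\infty$. All Fourier indices belong to $M\Z$, and $e_k=e^{ikx}$.

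\subsection{A Birkhoff normal form}
As in \cite{AB}, let $\mathscr H^d$ be the space of real polynomials $P=\sum P_j^\sigma u_j^\sigma$ of degree $d$, with symmetric coefficients, such that every monomial has zero momentum $\sum_i\sigma_ij_i$ and
\[
\|P\|_{\mathscr H}=\sup|P_j^\sigma|\prod_i\jb{j_i}^{1/2}<\infty .
\]
Let $\|\cdot\|_*$ be the norm of the sum of the spaces $\ell^2$ and $\{u:\sum\jb k^{-1/2}|u_k|<\infty\}$. By H\"older's inequality it controls the $\ell^{d/(d-1)}$ norm of $\jb k^{-1/2}u_k$. So, by Young's inequality, the $d$-linear form of $P\in\mathscr H^d$ satisfies
\begin{equation}\label{multi}
|P(u^1,\dots,u^d)|\lesssim\|P\|_{\mathscr H}\prod_i\|u^i\|_* .
\end{equation}
Since $\|\cdot\|_*\leq\|\cdot\|_{\ell^2}$, this also bounds gradients in $\ell^2$. The momentum condition then gives the tame estimate $\|\nabla P(u)\|_{H^S}\lesssim_S\|P\|_{\mathscr H}\|u\|_*^{d-2}\|u\|_{H^S}$ for all $S\geq0$.

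Let $\mathcal W=\{k:|k-N|\leq M^5\}$. We denote by $\Delta(P)$ the best constant such that the coefficients of $u_k\overline{u_{k'}}u_j^\sigma$ and $u_{k+l}\overline{u_{k'+l}}u_j^\sigma$ in $P$ differ by at most
\[
\Delta(P)N^{-2}\prod_i\jb{j_i}^{-1/2}
\]
whenever $k,k',k+l,k'+l\in\mathcal W$ and $\sum_i|j_i|\leq N/2$. The coefficients of $V$ are $\frac\lambda{6\cdot2^6}\prod_i\omega_{j_i}^{-1/2}$, so $\|V\|_{\mathscr H}\lesssim1$ and $\Delta(V)\lesssim M^5$.

A coefficient of $\{P,Q\}$ is a sum over the splittings of its letters into two groups. Each term is a constant times a coefficient of $P$ times a coefficient of $Q$. The two share one \emph{contracted index} $k_c$, determined by the momentum, which produces a factor $\jb{k_c}^{-1}$. Hence
\begin{equation}\label{brack2}
\begin{gathered}
\|\{P,Q\}\|_{\mathscr H}\lesssim\|P\|_{\mathscr H}\|Q\|_{\mathscr H},\\
\Delta(\{P,Q\})\lesssim\Delta(P)\|Q\|_{\mathscr H}+\|P\|_{\mathscr H}\Delta(Q)+\|P\|_{\mathscr H}\|Q\|_{\mathscr H}.
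\end{gathered}
\end{equation}
To see the second bound, note that a splitting which separates $u_k$ from $\overline{u_{k'}}$ has $|k_c|\gtrsim N$, and so contributes to the last term. For any other splitting, $k_c$ does not depend on $l$, and $|k_c|$ is at most the sum of the $|j_i|$ in the group without $u_k$ and $\overline{u_{k'}}$.

\begin{proposition}\label{prop:bnf}
Let $T_\nu=\frac12\sum\nu_k|u_k|^2$ with $\nu_k=|k|+O(\jb k^{-1})$, and compute divisors with the frequencies $\nu$. Let $0<\gamma\leq1$ and $P=P_4+P_6+\dots+P_D$, with $P_d\in\mathscr H^d$, $\|P_d\|_{\mathscr H}\lesssim1$ and $\Delta(P_d)\lesssim M^5$. There is a symplectic, translation equivariant map $\tau$, defined together with its inverse for $\|u\|_*\leq c\gamma$, such that
\[
(T_\nu+P)\circ\tau=T_\nu+Z+R,\qquad Z=Z_4+Z_6+\dots+Z_D,
\]
and the following hold.
\begin{enumerate}
\item[(a)] $Z$ is $\gamma$-resonant, $\|Z_d\|_{\mathscr H}\lesssim\gamma^{3-d}$ and $\Delta(Z_d)\lesssim M^5\gamma^{2-d}$. Each coefficient of $Z$ is a continuous function of finitely many $\nu_k$ and finitely many coefficients of $P$.
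\item[(b)] For $l=1,2$, the norm of $\mathrm d^lR(u)$ with respect to $\|\cdot\|_*$ is $O(\gamma^{-D}\|u\|_*^{D+1-l})$.
\item[(c)] $\|\tau^{\pm1}(u)-u\|_{H^S}\lesssim_S\gamma^{-1}\|u\|_*\|u\|_{H^S}$ for all $S\geq0$, and $\|\mathrm d\tau^{\pm1}(u)\xi-\xi\|_{\ell^2}\lesssim\gamma^{-1}\|u\|_*\|\xi\|_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Define inductively $F_d$ as the part of degree $d$ of $\exp(\ad_{\chi_4+\dots+\chi_{d-2}})(T_\nu+P)$, and then, monomial by monomial,
\[
Z_d=\psi(\Omega/\gamma)F_d,\qquad\chi_d=\frac{\psi(\Omega/\gamma)-1}{i\Omega}F_d .
\]
Thus $\{\chi_d,T_\nu\}=Z_d-F_d$, and $T_\nu$ disappears from all brackets. The two multipliers are $O(1)$ and $O(\gamma^{-1})$, with Lipschitz constants $O(\gamma^{-1})$ and $O(\gamma^{-2})$. The shift by $l$ in the definition of $\Delta$ changes $\Omega$ by $O(1/N)$. So \eqref{brack2} gives, by induction,
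\begin{gather*}
\|F_d\|_{\mathscr H}+\|Z_d\|_{\mathscr H}+\gamma\|\chi_d\|_{\mathscr H}\lesssim\gamma^{3-d},\\
\Delta(F_d)+\Delta(Z_d)+\gamma\Delta(\chi_d)\lesssim M^5\gamma^{2-d}.
\end{gather*}
This proves (a). Let $\chi=\sum\chi_d$ and $\tau=\Phi_\chi^1$. By \eqref{multi}, the tame estimate and Gr\"onwall's lemma, the flow exists for $|t|\leq1$, satisfies (c), and has second differential $O(\gamma^{-1})$. Expand $t\mapsto(T_\nu+P)\circ\Phi_\chi^t$ to order $D$ with integral remainder. This writes $R$ as a finite sum of polynomials of degrees $d>D$ and norms $O(\gamma^{3-d})$, some of which are composed with $\Phi_\chi^t$ and integrated in $t$. Then (b) follows from \eqref{multi}.
\end{proof}

We record for later use that
\begin{equation}\label{F6}
F_6=P_6+\tfrac12\{\chi_4,P_4+Z_4\}.
\end{equation}

\subsection{The zero mode shifts the mass}
Apply Proposition \ref{prop:bnf} to $T+V$ with $\gamma=\min(1,\sqrt\rho/2)$. Denote the resulting objects by $\tau_1$, $Z^\flat$ and $R^\flat$. A divisor has the form
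\[
\Omega=\sqrt\rho\sum_{j_i=0}\sigma_i+\sum_i\sigma_i|j_i|+O(1/M),
\]
and the second sum belongs to $M\Z$. So both sums vanish for every monomial of $Z^\flat$. Moreover $Z_4^\flat=0$, and $Z_6^\flat$ is the part of $V$ on which both sums vanish. Writing $u=u_0e_0+u'$ and $I=|u_0|^2$, we get
\begin{equation}\label{stage1}
T+Z^\flat=h_0(I)+\frac12\sum_{k\neq0}\nu_k(I)|u_k|^2+\sum_{d=4,6,\dots,D}P_d^I(u').
\end{equation}
The quadratic part is diagonal because $\sum\sigma_ij_i=\sum\sigma_i|j_i|=0$. All coefficients are polynomials in $I$. We restrict to $0\leq I\leq\sqrt\rho\,\varepsilon^4$. Then $\nu=\nu(I)$ and $P^I=\sum P_d^I$ satisfy the assumptions of Proposition \ref{prop:bnf}, and
\begin{equation}\label{stage1b}
\begin{gathered}
\|P_4^I\|_{\mathscr H}+\|P_6^I-P_6^0\|_{\mathscr H}\lesssim I,\\
\nu_k-k=\nu_N-N+O(M^5N^{-2})\quad\text{for }k\in\mathcal W .
\end{gathered}
\end{equation}

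\begin{lemma}\label{lem:freq}
There are $\rho_1,\rho_2$, depending on $I$, such that $\rho_1=\rho+\frac{15\lambda}{8\rho}I^2+o(\varepsilon^8)$, $\rho_2=\rho_1^2+o(\varepsilon^8)$ and, for all positive $k\in M\Z$,
\[
\nu_k=k+\frac{\rho_1}{2k}-\frac{\rho_2}{8k^3}+O(k^{-5}+M^{-10}).
\]
\end{lemma}

\begin{proof}
The solution of \eqref{KG} issued from $\tau_1(\sqrt Ie_0)$ is a periodic function $Q(t)$, independent of $x$. Its period is close to $2\pi/\sqrt\rho$, and over one period $Q=\rho^{-1/4}\sqrt I(\cos(\sqrt\rho\,t)+o(1))$. Let $\rho_1$ and $\rho_2$ be the means of $\varrho=\rho+5\lambda Q^4$ and of $\varrho^2$. They have the stated expansions.

Linearize along this solution in the variables $\tau_1^{-1}(u)$, for $0\leq t\leq M^{10}$. By (b), the action of the zero mode stays equal to $I+O(t\varepsilon^D)$. By translation invariance, the span of $e_k$ and $e_{-k}$ is preserved by the linearized flow and by $\mathrm d\tau_1$. By \eqref{stage1} and (b), the linearized solution issued from $e_k$ is $e^{-i\nu_kt}e_k+O(M^{20}\varepsilon^{D-1})$. Going back by $\mathrm d\tau_1$ and taking the $k$-th Fourier coefficient of $q$, we obtain a solution
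\[
y(t)=e^{-i\nu_kt}+o(1)\qquad\text{of}\qquad y''+(k^2+\varrho(t))y=0 .
\]
The Wronskian $\Im(\overline yy')$ is a nonzero constant, so $\arg y$ is strictly monotone. Hence $\Re y$ has $\nu_kt/\pi+O(1)$ zeros in $[0,t]$. We conclude by comparing with Lemma \ref{lem:hill} at $t=M^{10}$.
\end{proof}

\subsection{Tuning a resonance}
From now on $\gamma=M^{-8}$. Apply Proposition \ref{prop:bnf} to $T_\nu+P^I$ on the nonzero modes, and call $\tau_2$, $Z$ and $R$ the resulting objects. We split the new variable as $w=z+v$. Here $z=(z_1,z_2,z_3)$ gathers the modes $M$, $2M$ and $LM$, and $v$ gathers the other ones, which we call \emph{normal}. Let $\mathfrak h(|z_1|^2,|z_2|^2,|z_3|^2)$ be the sum of the terms of $T_\nu+Z$ which depend only on these three actions. Set $\varpi_i=2\partial_i\mathfrak h$ and $\varpi_i^0=\varpi_i(b^2,b^2,b^2)$.

\begin{lemma}\label{lem:tune}
There is $I\in(0,\sqrt\rho\,\varepsilon^4)$ such that $\varpi_1^0-2\varpi_2^0+\varpi_3^0=j_*$.
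\end{lemma}

\begin{proof}
The $\varpi_i^0$ are continuous in $I$, and they differ from $\nu_M,\nu_{2M},\nu_{LM}$ by $O(\gamma^{-1}b^2)=O(b)$. By Lemma \ref{lem:freq} and the choice of $M$,
\begin{align*}
\varpi_1^0-2\varpi_2^0+\varpi_3^0-j_*&=\frac{\rho_1}{2LM}-\frac{3\rho_2}{32M^3}+O(M^{-5})\\
&=\frac{3\rho_1}{32M^3}\Big(\lambda\varepsilon^8-\frac{15\lambda}{8\rho}I^2+o(\varepsilon^8)\Big).
\end{align*}
This has opposite signs at the two ends of the interval.
\end{proof}

We fix this value of $I$. For a monomial, let $\ell_i$ be its number of letters $z_i$ minus its number of letters $\overline{z_i}$.

\begin{lemma}\label{lem:res}
Consider a monomial of degree at most $D$, with zero momentum and $|\Omega|<\gamma$.
\begin{enumerate}
\item[(i)] If it has no normal letter, then $\ell=0$.
\item[(ii)] It cannot have exactly one normal letter.
\item[(iii)] If it has exactly two normal letters, they have the form $v_k\overline{v_{k'}}$. If moreover $k$ or $k'$ lies in $\mathcal W$, then $\ell\in\Z(1,-2,1)$.
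\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Omega=\sum\sigma_i|j_i|+O(1/M)$, this sum vanishes. So the letters with a negative index have zero total momentum. When there are at most two normal letters, they are therefore absent or form a factor $|v_k|^2$. We may thus assume that the normal indices have the form $mM$ with $m\geq3$ and $m\neq L$.

Set $\mu_m=2M(\nu_{mM}-mM)/\rho_1$ and $\upsilon=\rho_2/(4\rho_1M^2)\sim M^{-2}$. By Lemmas \ref{lem:freq} and \ref{lem:tune},
\[
\mu_m=\frac1m-\frac\upsilon{m^3}+O(M^{-4}m^{-5}+M^{-9}),\qquad2\mu_2-\mu_1=\mu_L+O(M^{-9}).
\]
In particular $\mu_m=1/m+O(M^{-8})$ when $m\gtrsim L$. In these units the divisor is $O(M^{-7})$. Let
\[
\ell\cdot\mu=\ell_1\mu_1+\ell_2\mu_2+\ell_3\mu_L,\qquad\Sigma=\ell_1+2\ell_2+L\ell_3 .
\]
There are two cases.
\begin{enumerate}
\item[(A)] $2\ell_1+\ell_2\neq0$. Then $\ell\cdot\mu$ is within $O(M^{-2})$ of the nonzero element $\ell_1+\ell_2/2$ of $\frac12\Z$.
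\item[(B)] $(\ell_1,\ell_2)=(-l,2l)$. Then $\ell\cdot\mu=n/L+O(M^{-8})$ with $n=l+\ell_3$, and $\Sigma=3l+L\ell_3$.
\end{enumerate}

\emph{No normal letter.} We are in case (B), and $\Sigma=0$ gives $l=\ell_3=0$.

\emph{One normal letter.} Up to conjugation, $\Sigma=m$ and $\ell\cdot\mu=\mu_m+O(M^{-7})$. As $1/m\leq1/3$, we are in case (B), and so $m\sim L$. Then $n/L-1/m$ is $O(M^{-7})$ and is a multiple of $1/(mL)$, so it vanishes. Since $L$ is prime and $|n|\leq D$, this forces $m=L$, a contradiction.

\emph{Two normal letters of the same sign.} Up to conjugation, $\Sigma=m+m'$ and $\ell\cdot\mu=\mu_m+\mu_{m'}+O(M^{-7})$.

In case (A) we must have $\ell_1+\ell_2/2=1/2=1/m+1/m'+O(M^{-2})$. Hence $\{m,m'\}$ is $\{3,6\}$ or $\{4,4\}$, and $\ell_3=0$. At the next order we find
\[
\upsilon\big(\ell_1+\ell_2/8-m^{-3}-m'^{-3}\big)=O(M^{-4}).
\]
This is impossible because $0<m^{-3}+m'^{-3}<1/8$.

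In case (B) we have $m\sim m'\sim L$. The number $1/m+1/m'-n/L$ is $O(M^{-7})$ and is a multiple of $1/(mm'L)\sim M^{-6}$. So $L(m+m')=nmm'$. Since $L$ is prime, we may assume that $m=cL$ with $c\geq2$ a bounded integer. Then $m'(nc-1)=cL$. The bounded positive integer $nc-1$ is coprime to $c$ and to $L$, so it equals $1$. Thus $n=1$ and $m=m'=2L$. But then $\Sigma=4L$ gives $l=0$ and $\ell_3=4$, so $n=4$, a contradiction.

\emph{Two normal letters $v_k\overline{v_{k'}}$ with $k$ or $k'$ in $\mathcal W$.} Both indices exceed $N/2$, so $\ell\cdot\mu=O(M^{-7})$. This is case (B) with $n=0$.
\end{proof}

Let $Z^{[l]}$ be the part of $Z$ of degree $l$ in $v$. By Lemma \ref{lem:res},
\begin{equation}\label{struct}
T_\nu+Z=\mathfrak h+\tfrac12(\mathcal L(z)v,v)+\sum_{l\geq3}Z^{[l]},
\end{equation}
where $\mathcal L(z)$ is a Hermitian matrix.

\begin{lemma}\label{lem:L}
Let $|z_i|\leq2b$ and $k'\in\mathcal W$. Then $\mathcal L_{kk'}=0$ unless $k-k'=lj_*$ with $|l|\leq D$. In that case, if $k\in\mathcal W$,
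\[
\mathcal L_{kk'}(z)=k\,\mathbf 1_{l=0}+W_l(z)+O(M^5N^{-2}),
\]
where $W_{-l}=\overline{W_l}$ and $W_0=O(1/N)$. Moreover, for a constant $\kappa$ with $|\kappa|\sim M^{-3}N^{-1}$,
\[
W_1=\kappa z_1\overline{z_2}^2z_3+o(|\kappa|b^4),\qquad W_l=o(|\kappa|b^4)\quad(l\geq2).
\]
\end{lemma}

\begin{proof}
Set $W_l=\mathcal L_{N+lj_*,N}-N\mathbf 1_{l=0}$ for $l\geq0$. The first assertions follow from Lemma \ref{lem:res}(iii), the bound on $\Delta(Z_d)$ and \eqref{stage1b}. For $l\geq1$, the only monomial of $W_l$ of degree less than $6$ is $z_1\overline{z_2}^2z_3$, in $W_1$. The others contribute $O(\gamma^{-5}b^6/N)=o(M^{-3}b^4/N)$.

It remains to estimate the coefficient of $z_1\overline{z_2}^2z_3v_N\overline{v_{N+j_*}}$ in $Z_6$. Its divisor is $O(b)$, so it equals its coefficient in \eqref{F6}. The coefficient in $P_6^0$ is that of $V$, whose size is $\prod\jb{j_i}^{-1/2}\sim M^{-3}N^{-1}$. By \eqref{stage1b}, replacing $P_6^0$ by $P_6^I$ makes a relative error $O(I)$.

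In the bracket, the six letters are split into two triples. The quartic monomials of $P_4^I$ satisfy $\sum\sigma_i|j_i|=0$, so their divisor is $\Omega'=\frac{\rho_1}{2M}\big(\sum\sigma_iM/|j_i|+o(1)\big)$. If one triple is $\{z_1,\overline{z_2},\overline{z_2}\}$, then $|k_c|=3M$ and the sum is $\pm\frac13+o(1)$. Any other splitting cuts both this triple and its complement. Then $|k_c|\gtrsim LM$, and the sum is within $o(1)$ of $\pm\frac12$ or $\pm1$. In all cases $|k_c\Omega'|\gtrsim1$. So the bracket makes a relative error $O(I^2)$.
\end{proof}

\subsection{The high mode is emptied}
Let $x_0$ be the first positive zero of the Bessel function $\mathcal J_0(x)=\int_\T e^{-ix\cos y}\frac{dy}{2\pi}$. Set
\[
t_*=\frac{x_0}{2|\kappa|b^4}\sim NM^{4A+3},\qquad\text{so that}\qquad M^5t_*\lesssim N^{11/10}.
\]
We consider the solution of \eqref{KG} with initial datum
\[
u(0)=\tau_1\big(\sqrt Ie_0+\tau_2(w(0))\big),\qquad w(0)=b(e_M+e_{2M}+e_{LM})+ae_N .
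\]
By Proposition \ref{prop:bnf}(c), this datum is smooth and
\begin{equation}\label{datum}
\|u(0)-ae_N\|_{H^s}=o(\varepsilon).
\end{equation}
Conservation of energy shows that the solution is global and that $\|u(t)\|_{H^{1/2}}\lesssim\varepsilon$. It remains smooth.

\head{Step 1: reduction to the normal form.} Let $\tilde u=\tau_1^{-1}(u)$ and $0\leq t\leq t_*$. By \eqref{stage1} and (b), $|\tilde u_0|^2=I+O(t_*\varepsilon^D)$. So $\tilde u'$ solves the equation of $T_\nu+P^I$, with $I$ frozen, up to an error $O(t_*\varepsilon^D)$ in $\ell^2$. As long as $\|\tilde u'\|_*\lesssim b$, the variable $w=z+v=\tau_2^{-1}(\tilde u')$ is defined. By (b), (c) and the choice of $D$, it satisfies
\begin{equation}\label{eqw}
i\partial_tw=\nabla(T_\nu+Z)(w)+O_{\ell^2}(\eta^3).
\end{equation}

\head{Step 2: the modulated wave.} Let $W(z,x)=\sum_lW_l(z)e^{ilj_*x}$, which is real valued. The function
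\begin{equation}\label{wave}
a\exp\Big(iN(x-t)-i\int_0^tW(z(t'),x-t+t')\,dt'\Big)
\end{equation}
solves $i\partial_ty=-i\partial_xy+W(z(t),x)y$ and has constant modulus. While $|z_i|\leq2b$, the nonconstant part of the integral is a trigonometric polynomial in $j_*x$, of bounded degree and with bounded coefficients. So the Fourier coefficient of \eqref{wave} at $N+lj_*$ is $O(ae^{-|l|})$. Let $v^+$ be the truncation of \eqref{wave} to $|l|\leq M$. Then $v^+(0)=v(0)$ and
\begin{equation}\label{vplus}
\sum_k|v_k^+|\lesssim a,\qquad\|v^+\|_*\lesssim\eta,\qquad\sum_kv_k^+\overline{v_{k+l}^+}=O(e^{-M})\quad(l\neq0).
\end{equation}
Moreover, by Lemma \ref{lem:L},
\begin{equation}\label{resid}
\|(i\partial_t-\mathcal L(z))v^+\|_{\ell^2}\lesssim M^5N^{-2}a=M^5\eta N^{-3/2}.
\end{equation}

\head{Step 3: control of the errors.} Let $\xi=v-v^+$. We work on the largest interval $[0,t]\subset[0,t_*]$ on which
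\begin{equation}\label{boot}
b/2\leq|z_i|\leq2b\qquad\text{and}\qquad\|\xi\|_{\ell^2}\leq\eta N^{-1/3}.
\end{equation}
There $\|v\|_*\lesssim\eta$, and \eqref{eqw} applies. Recall that $b\leq\gamma$, so each factor $z$ absorbs one of the factors $\gamma^{-1}$ in Proposition \ref{prop:bnf}(a).

The main point concerns the terms of $\nabla_zZ^{[2]}$ and $\nabla_vZ^{[3]}$ of the form $v_k^+\overline{v_{k'}^+}$ times a monomial in $z$. For fixed $k-k'\neq0$, their coefficient is independent of $k$ up to $O(M^5\gamma^{2-d}N^{-2})$, by the bound on $\Delta(Z_d)$. By \eqref{vplus}, the total contribution of the terms with $k\neq k'$ is therefore
\[
O(M^5\gamma^{-1}N^{-2}a^2)=O(\eta^2N^{-1/2})\quad\text{in }\ell^2 .
\]
If $k=k'$, the factor $|v_k|^2$ changes neither the divisor nor the momentum. By Lemma \ref{lem:res}(ii), such terms are absent from $Z^{[3]}$. By Lemma \ref{lem:res}(i), in $Z^{[2]}$ they multiply functions of the actions $|z_i|^2$.

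The other terms of $\nabla_vZ^{[3]}(z,v^++\xi)$ are estimated in $\ell^2$ as follows.
\begin{itemize}
\item With two factors $v^+$, or two factors $\overline{v^+}$, the output index has size at least $N$. This gives $O(\eta^2N^{-1/2})$.
\item With one factor from $v^+$ and one from $\xi$, either the index of $\xi$ or the output index is $\gtrsim N$. The Cauchy--Schwarz inequality gives $O(\eta N^{-1/2}\|\xi\|_{\ell^2})$.
\item With two factors from $\xi$, \eqref{multi} gives $O(\|\xi\|_{\ell^2}^2)$.
\end{itemize}
Finally, $\nabla_vZ^{[l]}$ for $l\geq4$ and $\nabla_zZ^{[l]}$ for $l\geq3$ are $O(\gamma^{-1}\eta^3)$. Under \eqref{boot}, and since $\eta\leq1/N$, all these terms are $O(\eta^2N^{-1/2})$.

As $\mathcal L$ is Hermitian, \eqref{struct}, \eqref{eqw} and \eqref{resid} now give
\[
\|\xi(t)\|_{\ell^2}\lesssim t_*M^5\eta N^{-3/2}\lesssim\eta N^{-2/5}.
\]
In the equation for $z$, the terms of $\nabla_zZ^{[2]}$ which contain $\xi$ are $O(\eta\|\xi\|_{\ell^2})$. Hence
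\[
i\partial_tz_i=(\varpi_i+\varpi_i')z_i+O(\eta^2N^{-1/3}),
\]
where $\varpi_i'$ is real and $O(\gamma^{-1}\eta^2)$. It follows that $\big||z_i|-b\big|\lesssim t_*\eta^2N^{-1/3}\lesssim N^{-6/5}$. Both bounds in \eqref{boot} are thus improved, so they hold up to $t_*$.

The frequencies $\varpi_i$ are Lipschitz functions of $|z_1|,|z_2|,|z_3|$ with constant $O(\gamma^{-1}b)=O(1)$. The error on the phase of $z_i$ is therefore $O\big(t_*(N^{-6/5}+\gamma^{-1}\eta^2+\eta^2/b)\big)=o(1)$. In other words,
\begin{equation}\label{z}
z_i(t)=b\,e^{-i\varpi_i^0t}(1+o(1)),\qquad0\leq t\leq t_* .
\end{equation}

\head{Step 4: conclusion for the equation.} By \eqref{z} and Lemmas \ref{lem:tune} and \ref{lem:L}, we have $W_1(z(t))=\kappa b^4(e^{-ij_*t}+o(1))$. At $t=t_*$, up to a real constant, the integral in \eqref{wave} is thus
\[
x_0\cos\big(j_*(x-t_*)+\arg\kappa\big)+o(1).
\]
Hence $|v_N^+(t_*)|=a\big(|\mathcal J_0(x_0)|+o(1)\big)=o(a)$. Since $\eta=o(a)$, we obtain $v_{\pm N}(t_*)=o(a)$.

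To return to the original variables, let $u^\sharp=\tau_1(\tilde u_0e_0+\tau_2(z))$. By (c),
\[
\|u-u^\sharp-v\|_{\ell^2}\lesssim\|v\|_*\lesssim\eta\qquad\text{and}\qquad\|u^\sharp\|_{H^S}\lesssim_SM^{3S}.
\]
With $S=2s+2$ the second bound gives $u^\sharp_{\pm N}=o(a)$. Therefore $J_N(t_*)=o(a^2)$. On the other hand, \eqref{datum} gives $\|u(0)\|_{H^s}=\varepsilon(1+o(1))$ and $J_N(0)=\frac12a^2(1+o(1))$. Finally,
\[
t_*\sim M^{54A+3}=o(\varepsilon^{-900A})\qquad\text{and}\qquad A\leq65s .
\]
Taking $L$ large proves the theorem for \eqref{KG}.

\head{Step 5: the numerical solution.} Fix such a solution, with $\theta/2$ in place of $\theta$, and truncate it to the modes $|k|<K/2$. The discrete gradient $\nabla V$ is Lipschitz on bounded sets of $H^{1/2}$, uniformly in $h$ and $K$. Along the truncated solution, it converges in $H^{1/2}$ to the continuous gradient as $h,1/K\to0$, uniformly on $[0,t_*]$. This is because the solution is smooth and $\phi(0)=1$. So the local error of \eqref{fd} is $o(h)$. Since $\Phi_T^h$ is an isometry, the discrete Gr\"onwall lemma gives convergence in $H^{1/2}$ on $[0,t_*]$. The inequalities of the theorem hold with a margin, so they hold for the numerical solution when $h$ and $1/K$ are small.\qed

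\section{Conclusion}

The low harmonic actions are more robust than was known. They are almost preserved with any bounded CFL number, outside resonant time steps, and for defocusing powers they are almost preserved below the energy space. The high actions behave in the opposite way. At every fixed regularity $s\geq1/2$, one of them can carry almost the whole norm and be emptied in polynomial time.

Several questions are not settled here. We do not know whether $\beta_r$ in \eqref{low} can be chosen independent of $r$: the actions emptied in Theorem \ref{thm3} are much smaller than $\varepsilon^3$. We do not know whether Theorem \ref{thm2} holds for focusing nonlinearities. Finally, in our examples the action moves to nearby modes, so they do not exhibit growth of Sobolev norms.

\appendix
\section{Zeros of solutions of Hill's equation}

The following estimate is a classical consequence of the Liouville--Green approximation. We include the proof because we need it uniformly.

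\begin{lemma}\label{lem:hill}
Let $\varrho$ be a real periodic function with bounded period and bounded $C^4$ norm. Let $\rho_1$ and $\rho_2$ be the means of $\varrho$ and $\varrho^2$. For $k$ large, the number of zeros in $[0,t]$ of a nonzero real solution of $y''+(k^2+\varrho)y=0$ is
\[
\frac t\pi\Big(k+\frac{\rho_1}{2k}-\frac{\rho_2}{8k^3}\Big)+O(1+tk^{-5}).
\]
\end{lemma}

\begin{proof}
For $n$ real and large, set $\Xi=n+\frac\varrho{2n}-\frac{\varrho^2+\varrho''}{8n^3}$. The function $\Xi^{-1/2}\cos\int_0^t\Xi$ solves $y''+\mathcal V_ny=0$, where
\[
\mathcal V_n=\Xi^2+\frac{\Xi''}{2\Xi}-\frac{3\Xi'^2}{4\Xi^2}=n^2+\varrho+O(n^{-4}).
\]
Its number of zeros in $[0,t]$ is
\[
\frac1\pi\int_0^t\Xi+O(1)=\frac t\pi\Big(n+\frac{\rho_1}{2n}-\frac{\rho_2}{8n^3}\Big)+O(1).
\]
For $n_\pm=k\pm Ck^{-5}$ with $C$ large, we have $\mathcal V_{n_-}\leq k^2+\varrho\leq\mathcal V_{n_+}$. Sturm's comparison theorem concludes the proof.
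\end{proof}

\end{document}
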